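\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\twr}{twr}

\title{Semi-algebraic Ramsey numbers via binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R^{d,t}_3(s,n)$ be the least $N$ such that every 3-uniform hypergraph on $N$ points of
$\RR^d$, whose edges are described by $t$ polynomial inequalities of degree at most $t$, has a
clique of size $s$ or an independent set of size $n$. Suk proved that
$R^{d,t}_3(s,n)\leq 2^{n^{o(1)}}$ when $d,t,s$ are fixed. We give a short proof of his theorem,
which in fact yields the quasi-polynomial bound
$$R^{d,t}_3(s,n)\leq 2^{O((\log n)^{2s-4})}.$$
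By a construction of Jin and Tomon, this is best possible up to the exponent of $\log n$ when $d$
and $t$ are large. The only result used without proof is the classical bound on the number of sign
patterns of polynomials. The main step rests on the fact that every tournament has a dominating
set of logarithmic size.
\end{abstract}

\section{Introduction}

\textbf{Classical Ramsey numbers.} In a $k$-uniform hypergraph $(P,E)$, a set of vertices is a
\emph{clique} if all of its $k$-element subsets lie in $E$, and is \emph{independent} if none of
them does. The Ramsey number $R_k(s,n)$ is the least number of vertices that forces a clique of
size $s$ or an independent set of size $n$. In the \emph{off-diagonal} case, $s$ is fixed and $n$
grows. For graphs, the recursion of Erd\H os and Szekeres \cite{es} gives a bound polynomial in
$n$. For triples, the results of Erd\H os and Rado \cite{er} and of Erd\H os and Hajnal
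\cite{eh72} show that $R_3(s,n)=2^{n^{\Theta(1)}}$ for every fixed $s\geq 4$.

\medskip

\noindent\textbf{Semi-algebraic setting.} Hypergraphs that come from geometry often do much
better. Let $P=(p_1,\ldots,p_N)$ be a sequence of points in $\RR^d$. A relation
$E\subset\binom{P}{k}$ is \emph{semi-algebraic of complexity at most $t$} if we can choose real
polynomials $f_1,\ldots,f_t$ in $kd$ variables, each of degree at most $t$, and a Boolean function
$\Phi$, so that whenever $i_1<\cdots<i_k$,
$$\{p_{i_1},\ldots,p_{i_k}\}\in E\quad\Leftrightarrow\quad
\Phi\big(f_1(p_{i_1},\ldots,p_{i_k})\geq 0,\ldots,f_t(p_{i_1},\ldots,p_{i_k})\geq 0\big)=1.$$
We do not require this description to be symmetric in the $k$ points. Restricting the definition
of $R_k(s,n)$ to such hypergraphs gives the number $R^{d,t}_k(s,n)$.

Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{apprs} proved that $R_2^{d,t}(n,n)$ is
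polynomial in $n$. Conlon, Fox, Pach, Sudakov, and Suk \cite{cfpss} deduced that
$R_3^{d,t}(n,n)\leq 2^{n^{O(1)}}$. In the off-diagonal case they obtained a quasi-polynomial bound
for $d=1$, and conjectured a polynomial bound for all $d$. The first subexponential bound valid in
every dimension is due to Suk.

\begin{theorem}[\cite{suk}]\label{suk}
Given $d,t\geq 1$ and $s\geq 4$, there is a constant $c=c(d,t,s)$ such that for $n\geq 3$,
$$R^{d,t}_3(s,n)\leq 2^{2^{c\sqrt{\log n\log\log n}}}.$$
\end{theorem}

\noindent Jin and Tomon \cite{jt} later disproved the conjecture by showing that, for suitable $d$
and $t$,
\begin{equation}\label{lower}
R_3^{d,t}(4,n)\geq 2^{(\log n)^{4/3-o(1)}}.
\end{equation}
As far as we know, Theorem \ref{suk} has been neither improved nor reproved.

Suk's argument has several stages. From the cutting lemma he derives, by iterated reweighting, a
partition with low crossing number, and by random sampling he makes its parts homogeneous. A
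second use of cuttings makes many binary relations transitive at once, so that Dilworth's theorem
applies. A double induction then combines these results. We give a proof that needs no cuttings,
reweighting, sampling, or transitive relations. It also gives a stronger bound.

\begin{theorem}\label{main}
Given $d,t\geq 1$, there is a constant $C=C(d,t)$ such that for all $s\geq 4$ and $n\geq 2$,
$$R^{d,t}_3(s,n)\leq 2^{CL^2},\qquad\text{where }L=\binom{\lceil\log n\rceil+s-2}{s-2}.$$
In particular, $R^{d,t}_3(s,n)\leq 2^{O((\log n)^{2s-4})}$ for fixed $d,t,s$.
\end{theorem}

\noindent The last bound has the form $2^{2^{O(\log\log n)}}$, so Theorem \ref{suk} follows.
Together with (\ref{lower}), it shows that $R_3^{d,t}(s,n)=2^{(\log n)^{\Theta(1)}}$ for fixed
$s\geq 4$ and fixed, sufficiently large $d$ and $t$.

For larger $k$ there is the recursion $R_k^{d,t}(s,n)\leq 2^{O(M\log M)}$, where
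$M=R^{d,t}_{k-1}(s-1,n-1)$ (see \cite{cfpss} and \cite[Theorem 1.3]{suk}). Put $\twr_1(x)=x$ and
$\twr_{i+1}(x)=2^{\twr_i(x)}$. Applying the recursion $k-3$ times gives the following.

\begin{corollary}\label{cor}
If $d,t\geq 1$ and $s>k\geq 3$ are fixed, then
$$R^{d,t}_k(s,n)\leq \twr_{k-1}\big(O((\log n)^{2(s-k+1)})\big).$$
\end{corollary}

The proof of Theorem \ref{main} has two steps. We first find a set of points arranged as the
leaves of a binary tree, in which no pair of leaves outside a subtree can distinguish between the
leaves inside it. We then run an Erd\H os-Szekeres recursion on the height of the tree.

Several of the ingredients have earlier sources. Our uniform sets correspond to the good triples
of \cite{suk}, and the way we lower $s$, by passing to a clique in the link of a point, is also
taken from there. Sign patterns are used to classify points over a small set in \cite{cfpss}. The
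trees are modeled on stepping-up constructions such as the one behind (\ref{lower}). Their
analogues for graphs are cographs, and looking for a large cograph first is the strategy of
Erd\H os and Hajnal \cite{eh89} and of Fox, Pach, and Suk \cite{fps}. Lemma \ref{dominate} is the
standard greedy bound for domination in tournaments (see Erd\H os \cite{erdos}), and Lemma
\ref{link} is a version of a known fact on two-colored binary trees (see \cite{almm}). The step
that we believe to be new is Lemma \ref{grow}, which uses domination to build the tree.

\medskip

\noindent\textbf{Organization.} Section \ref{signs} contains all of the geometry in the proof. We
construct the trees in Section \ref{trees} and prove Theorem \ref{main} in Section \ref{proof}.
Section \ref{osh} records a consequence for hyperplane arrangements, and Section \ref{remarks}
contains two remarks. Logarithms are to base 2, and $xyz$ stands for the triple $\{x,y,z\}$.

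\section{Sign patterns in $\RR^d$}\label{signs}

We use the following form of the theorem of Milnor \cite{milnor} and Thom \cite{thom} (see
\cite[Section 6.2]{mat}).

\begin{theorem}[Milnor-Thom]\label{mt}
If $r\geq d$ and $g_1,\ldots,g_r$ are real polynomials on $\RR^d$ of degree at most $t$, then the
vector of signs of $g_1(x),\ldots,g_r(x)$ takes at most $(50rt/d)^d$ values as $x$ ranges over
$\RR^d$.
\end{theorem}

From here to the end of Section \ref{proof}, $P$ is a sequence of $N$ points in $\RR^d$, and
$E\subset\binom{P}{3}$ is semi-algebraic of complexity at most $t$. Given $F\subset P$, we call a
set $T\subset P\setminus F$ \emph{uniform over $F$} if, for any two distinct $y,z\in F$, either
all or none of the triples $xyz$ with $x\in T$ lie in $E$.

\begin{lemma}\label{classes}
There is a constant $D=D(d,t)\geq 1$ such that, whenever $m\geq 2$ and $F\subset P$ has at most
$m$ points, $P\setminus F$ can be partitioned into at most $m^D$ sets that are uniform over $F$.
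\end{lemma}

\begin{proof}
Deleting $F$ breaks the sequence $P$ into at most $m+1$ intervals. Let $I$ be one of them. For
distinct $y,z\in F$, all points $x\in I$ occupy the same position in the ordered triple formed by
$x,y,z$. Substituting $y$ and $z$ into the other two positions of $f_1,\ldots,f_t$ gives $t$
polynomials in $x$, whose signs decide whether $xyz\in E$. Over all pairs $y,z$ we obtain at most
$tm^2$ polynomials, and we add constant ones until there are $dtm^2$. Points of $I$ with the same
vector of signs form a set that is uniform over $F$. By Theorem \ref{mt}, the total number of
these sets is at most $(m+1)(50t^2m^2)^d$, which is at most $m^D$ for a suitable $D=D(d,t)$.
\end{proof}

\section{Binary trees}\label{trees}

Let $F\subset P$. A \emph{$0$-tree over $F$} is a set consisting of one point of $P\setminus F$.
For $h\geq 1$, an \emph{$h$-tree over $F$} is a set $T$ that is uniform over $F$ and can be
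written as $T=A\cup B$, where
$$A\text{ is an $(h-1)$-tree over }F\cup B\qquad\text{and}\qquad
B\text{ is an $(h-1)$-tree over }F\cup A.$$
We call $A$ and $B$ the \emph{halves} of $T$. They are disjoint, so $|T|=2^h$. A subset of a
uniform set is uniform, and a set that is uniform over $F$ is uniform over every subset of $F$.
By induction on $h$, it follows that
\begin{equation}\label{mono}
\text{an $h$-tree over $F$ is an $h$-tree over every subset of $F$.}
\end{equation}

The definition is circular in one respect: each half has to be a tree over the other, so we cannot
simply choose one half first. We get around this with the following fact.

\begin{lemma}\label{dominate}
Let $r\geq 1$ be an integer, and let $\mathcal A$ be a family with at most $2^r$ members, equipped
with a binary relation called blocking. Suppose that of any two members, equal or not, at least
one blocks the other. Then we can choose at most $r$ members so that every member is blocked by a
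chosen one.
\end{lemma}

\begin{proof}
A subfamily of size $a\geq 1$ contains at least $a(a+1)/2$ ordered pairs in the relation, so one
of its members blocks more than half of it. Starting with $\mathcal A$, choose such a member,
discard everything that it blocks, and repeat. Nothing is left after $r$ rounds.
\end{proof}

\begin{lemma}\label{grow}
Suppose that $N=2^q$ for an integer $q\geq 1$. Let $m\geq 2$ and $K=2m^D$, with $D$ as in Lemma
\ref{classes}. If $h\geq 0$ and the sets $X,F\subset P$ satisfy
$$|X|\geq K^{h+1}\qquad\text{and}\qquad |F|+q4^h\leq m,$$
then $X$ contains an $h$-tree over $F$.
\end{lemma}

\begin{proof}
We use induction on $h$. Since $|F|\leq m\leq |X|/2$, Lemma \ref{classes} gives a set
$Y\subset X\setminus F$ that is uniform over $F$ and has $|Y|\geq |X|/K\geq K^h$. If $h=0$, take
any point of $Y$.

Let $h\geq 1$, and let $\mathcal A$ be the family of all $2^{h-1}$-element subsets of $Y$. Then
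$|\mathcal A|\leq N^{2^{h-1}}=2^r$, where $r=q2^{h-1}$. For $A,B\in\mathcal A$, say that $B$
\emph{blocks} $A$ if $A$ is not an $(h-1)$-tree over $F\cup B$. If there are $A,B\in\mathcal A$
neither of which blocks the other, then $A\cup B\subset Y$ is an $h$-tree over $F$, and we are
done.

Otherwise, Lemma \ref{dominate} gives at most $r$ sets $B_i\in\mathcal A$ such that every member
of $\mathcal A$ is blocked by one of them. Put $F'=F\cup\bigcup_iB_i$. Then
$$|F'|+q4^{h-1}\leq |F|+r2^{h-1}+q4^{h-1}=|F|+2q4^{h-1}\leq m.$$
By induction, $Y$ contains an $(h-1)$-tree $A$ over $F'$. But then $A\in\mathcal A$, and by
(\ref{mono}) no $B_i$ blocks $A$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Given a point $z$ and a set $S\subset P\setminus\{z\}$, we say that $S$ is \emph{$z$-complete} if
$xyz\in E$ for all distinct $x,y\in S$, and \emph{$z$-empty} if $xyz\notin E$ for all distinct
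$x,y\in S$.

\begin{lemma}\label{link}
Let $a,b\geq 0$, let $T$ be an $(a+b)$-tree over $F$, and let $z\in F$. Then $T$ contains a
$z$-complete $a$-tree over $F$ or a $z$-empty $b$-tree over $F$.
\end{lemma}

\begin{proof}
We use induction on $a+b$. If $a=0$ or $b=0$, any point of $T$ will do. Otherwise, let $A$ and $B$
be the halves of $T$. Since $A$ is uniform over $F\cup B$ and $B$ is uniform over $F\cup A$, for
all $x,x'\in A$ and $y,y'\in B$ we have
$$xyz\in E\quad\Leftrightarrow\quad x'yz\in E\quad\Leftrightarrow\quad x'y'z\in E.$$
Thus all or none of the triples $xyz$ with $x\in A$ and $y\in B$ lie in $E$. Replacing $E$ by its
complement and exchanging $a$ with $b$ if necessary, we may assume that all of them do.

Apply the induction hypothesis, with parameters $a-1$ and $b$, to $A$ over $F\cup B$ and to $B$
over $F\cup A$. If either half contains a $z$-empty $b$-tree, we are done by (\ref{mono}). If not,
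we obtain $z$-complete $(a-1)$-trees $A'\subset A$ over $F\cup B$ and $B'\subset B$ over
$F\cup A$. The set $A'\cup B'$ is $z$-complete, and it is uniform over $F$ because it lies in $T$.
By (\ref{mono}), it is an $a$-tree over $F$ with halves $A'$ and $B'$.
\end{proof}

In what follows, a tree means a tree over $\emptyset$. By (\ref{mono}), this includes trees over
any set.

\begin{lemma}\label{ramsey}
For $s\geq 3$ and $j\geq 0$, put $L(s,j)=\binom{j+s-2}{s-2}$. Then every $(L(s,j)-1)$-tree $T$
contains a clique of size $s$ or an independent set of size $2^j$.
\end{lemma}

\begin{proof}
We use induction on $s+j$. The case $j=0$ is trivial. If $s=3$, then $|T|=2^j$, and $T$ either
contains an edge or is independent. So let $s\geq 4$ and $j\geq 1$, and suppose that $T$ contains
neither of the required sets. Put $a=L(s-1,j)-1$ and $b=L(s,j-1)-1$. By Pascal's identity, $T$ is
an $(a+b+1)$-tree. Let $A$ and $B$ be its halves, and fix $z\in B$.

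A $z$-complete $a$-tree in $A$ would, by induction, contain an independent set of size $2^j$ or a
clique of size $s-1$, and adding $z$ to the latter gives a clique of size $s$. So there is no such
tree, and Lemma \ref{link}, applied to $A$ over $B$, gives a $z$-empty $b$-tree in $A$. By
induction, this tree contains an independent set $I$ of size $2^{j-1}$. Since $I$ is $z$-empty and
$B$ is uniform over $A$, no edge has two points in $I$ and one in $B$.

In the same way, $B$ contains an independent set $J$ of size $2^{j-1}$ such that no edge has two
points in $J$ and one in $A$. Then $I\cup J$ is an independent set of size $2^j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a positive integer $C=C(d,t)$ with $C\geq 1+4D+D\log C$. Let $j=\lceil\log n\rceil$, so
that $L=L(s,j)$, and suppose that $N=2^q$ with $q=CL^2$. For $m=q4^L$ and $K=2m^D$ we have
$$\log K^L=L(1+D\log C+2D\log L+2DL)\leq(1+4D+D\log C)L^2\leq q,$$
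so $N\geq K^L$. By Lemma \ref{grow} with $X=P$, $F=\emptyset$, and $h=L-1$, the set $P$ contains
an $(L-1)$-tree. By Lemma \ref{ramsey}, it contains a clique of size $s$ or an independent set of
size $2^j\geq n$. The last assertion of the theorem holds because $L\leq(j+1)^{s-2}$.
\end{proof}

\section{Application: One-sided hyperplanes}\label{osh}

Consider $N$ hyperplanes in $\RR^d$, any $d$ of which meet in exactly one point, called a vertex,
with no vertex on the hyperplane $x_d=0$. Let $OSH_d(s,n)$ be the least $N$ that guarantees $s$
hyperplanes whose vertices all have $x_d>0$, or $n$ hyperplanes whose vertices all have $x_d<0$.
Suk \cite{suk} used Theorem \ref{suk} to show that $OSH_d(s,n)\leq\twr_{d-1}(n^{o(1)})$ for fixed
$s>d\geq 3$.

We use the same reduction. Represent each hyperplane by the $d+1$ coefficients of an equation for
it. By Cramer's rule, the last coordinate of a vertex has the sign of a product of two
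$d\times d$ determinants in these coefficients. Hence $OSH_d(s,n)\leq R_d^{d+1,2d}(s,n)$, and
Corollary \ref{cor} gives the following.

\begin{theorem}
If $s>d\geq 3$ are fixed, then $OSH_d(s,n)\leq\twr_{d-1}\big(O((\log n)^{2(s-d+1)})\big)$.
\end{theorem}

\section{Concluding remarks}\label{remarks}

\textit{1. Bounded VC-dimension.} The polynomials enter the proof only through Lemma
\ref{classes}. Let $(P,E)$ be any 3-uniform hypergraph in which the sets $\{x:xyz\in E\}$, indexed
by the pairs $\{y,z\}$, form a family of VC-dimension at most $v$. The dual family has
VC-dimension less than $2^{v+1}$, so the Sauer-Shelah lemma gives the conclusion of Lemma
\ref{classes} with $D=2^{v+2}$ (see \cite[Chapter 10]{mat} for both facts). Therefore the bound in
Theorem \ref{main} holds for all such hypergraphs, with $C=C(v)$.

\bigskip

\noindent\textit{2. The exponent.} For $s=4$ and large $d$ and $t$, the best exponent of $\log n$
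lies between $4/3$ and $4$. The square in Theorem \ref{main} appears because Lemma \ref{grow}
loses a factor of $2^{O(L)}$ at each of $L$ levels, and so finds a tree of height only
$\Omega(\sqrt{\log N})$. Does every semi-algebraic 3-uniform hypergraph of bounded complexity on
$N$ points contain a tree of height $\Omega(\log N)$? By Lemma \ref{ramsey}, this would lower the
exponent from $2s-4$ to $s-2$.

\end{document}
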